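# The vanishing viscosity limit of a Cahn–Hilliard type tumor growth system beyond the convexity threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the limit of vanishing viscosity $\beta$ in a phase field system for tumor growth. Colli, Gilardi, Rocca and Sprekels justified this limit when a second parameter $\alpha$ is so small that the relevant energy is convex. We treat the remaining range. For the classical double-well potential and the original proliferation function, the limit can fail for every $\alpha>1$: under a steady nutrient source there are solutions that rotate with angular velocity of order $\beta^{-1/2}$, and their weak limit does not solve the limit problem. On the other hand, a random field, which may be smaller than every power of $\beta$, almost surely restores convergence along subsequences. This holds for every $\alpha>0$, every proliferation function, and a class of analytic potentials containing the classical and the logarithmic ones. The limits are stable at every positive time, jump only from marginally stable states, and satisfy an exact energy balance.

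## 1. Introduction

The subject of this paper is the limit $\beta\searrow0$ in the system

$$\alpha\partial_t\mu+\partial_t\varphi-\Delta\mu=p(\varphi)(\sigma-\mu),\tag{1.1}$$
$$\mu+h(t)=\beta\partial_t\varphi-\Delta\varphi+F'(\varphi),\tag{1.2}$$
$$\partial_t\sigma-\Delta\sigma=-p(\varphi)(\sigma-\mu)+g,\tag{1.3}$$

posed in a smooth bounded domain $\Omega\subset\mathbb R^3$, together with

$$\partial_\nu\mu=\partial_\nu\varphi=\partial_\nu\sigma=0,\qquad(\mu,\varphi,\sigma)(0)=(\mu_0,\varphi_0,\sigma_0).\tag{1.4}$$

The system is a relaxed form of the tumor model of Hawkins-Daarud, van der Zee and Oden [11], and was analyzed for $g=h=0$ in [5, 6, 7]; see also [10]. Here $\varphi$ distinguishes tumor from healthy tissue, $\mu$ is its chemical potential, and $\sigma$ is a nutrient concentration. The term $g=g(x)$ is a steady nutrient source (cf. [8]), and $h$ is a spatially constant field. The standard potentials are

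$$F_{cl}(r)=\tfrac14(r^2-1)^2,\qquad F_{log}(r)=(1+r)\ln(1+r)+(1-r)\ln(1-r)-\kappa r^2+\text{const},$$

and the proliferation function associated with $F_{cl}$ in the original model is

$$p(r)=p_0(1-r^2)^+,\qquad p_0>0.\tag{1.5}$$

In [7, Thm. 2.2], Colli, Gilardi, Rocca and Sprekels pass to the limit as $\beta\searrow0$ under the condition $\alpha L<1$, where $-L$ bounds $F''$ from below. The reason for the condition is that the equations control the time derivative of $\eta=\alpha\mu+\varphi$, but not that of $\varphi$. In the limit, $\varphi$ is a critical point of

$$E(\eta,v)=\int_\Omega\Big(\frac12|\nabla v|^2+F(v)+\frac1{2\alpha}|\eta-v|^2\Big)\tag{1.6}$$

with respect to $v$. If $\alpha L<1$, this functional is strictly convex and $\eta$ determines $\varphi$. Otherwise there may be many critical points, even continua of them, and nothing obviously prevents $\varphi$ from oscillating among them. We address this case.

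**Passage to the limit under a small random field.** Let $h$ be a random step function that tends to zero with $\beta$, possibly faster than any power. We prove that, almost surely, subsequences converge strongly to solutions of the limit problem, with no smallness condition on $\alpha$, $p$ or the data (Theorem 2.1). The limit consists of stable critical points, and it cannot jump away from one until that point becomes degenerate. In particular, the limit problem is solvable for all $\alpha>0$. For nonconstant $p$, this was to our knowledge known only for small $\alpha$.

The proof combines two consequences of the positivity of principal eigenfunctions. A spatially constant field excites every unstable critical point, so the solution cannot linger near one. Stable critical points are isolated, so the solution cannot leave one without paying energy.

**Failure of the limit without the field.** The field cannot be dropped. For $F_{cl}$, the function (1.5) and each $\alpha>1$, we construct exact solutions with $h=0$ that rotate at angular velocity of order $\beta^{-1/2}$ (Theorem 2.2). Nutrient uptake pushes the pattern along a circle of critical points, and only the viscosity resists the motion. The viscous dissipation then survives in the limit, and the weak limit does not solve the limit problem. The range $\alpha>1$ is optimal.

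Theorem 2.2 uses a fixed source $g$ and a convergent family of initial data. Example 2.3 shows failure with $g=0$ and fixed data for a smooth, nonanalytic potential. We do not know whether failure occurs for $F_{cl}$ with $g=0$. Uniqueness of the limit and the double obstacle potential are not addressed.

For $p\equiv0$ the limit problem is the quasi-stationary phase field model. Its solutions were constructed from global minimizers in [14, 16, 15]. Vanishing viscosity for gradient flows with a *prescribed* time-dependent energy is studied in [1], for isolated critical points in finite dimension, and in [2] in Hilbert spaces. Such limits may follow unstable critical points [17]. That noise suppresses this delay is known for scalar equations [3]. In our problem the slow variable $\eta$ is driven by the fast variable $\varphi$, and this feedback produces the rotating waves.

**Plan of the paper.** Section 2 contains the assumptions and the results. Theorem 2.1 is proved in Section 3, and the two counterexamples are established in Section 4.

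## 2. Statement of the problem and results

Let $\Omega\subset\mathbb R^3$ be bounded, connected and smooth, let $T>0$, and put

$$Q=\Omega\times(0,T),\quad H=L^2(\Omega),\quad V=H^1(\Omega),\quad W=\{v\in H^2(\Omega):\partial_\nu v=0\}.$$

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $H$, and $\Delta$ for the Neumann Laplacian. Our structural assumptions are:

- **(A1)** $\alpha>0$, $g\in H$, and $p:\mathbb R\to[0,\infty)$ is bounded and Lipschitz continuous.
- **(A2)** $F$ is the sum of a proper, convex, lower semicontinuous function $\mathbb R\to[0,+\infty]$ and a nonnegative $C^1$ function with Lipschitz derivative.
- **(A3)** $F$ is real analytic in the interior $I=(r_-,r_+)$ of its effective domain, and $F'(r)\to\pm\infty$ as $r\to r_\pm$.

Both $F_{cl}$ and $F_{log}$ are admissible, up to additive constants. By (A2), $F''\ge-L$ in $I$ for some $L\ge0$. The data satisfy

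$$\mu_0,\sigma_0\in H,\qquad\varphi_0\in V,\qquad F(\varphi_0)\in L^1(\Omega).\tag{2.1}$$

For $\beta\in(0,1]$ and $h\in L^\infty(0,T)$, problem (1.1)–(1.4) has a unique solution with

$$\mu,\sigma\in H^1(0,T;V^*)\cap L^2(0,T;V),\quad\varphi\in H^1(0,T;H)\cap L^2(0,T;W),\quad F'(\varphi)\in L^2(Q),$$

and it depends continuously on $h$. This is [6, Thm. 2.2] for $\alpha<1$ and $g=h=0$. The routine extension is indicated at the beginning of Section 3.

As in [7], a solution of the *limit problem* is a triplet with $\mu\in L^\infty(0,T;H)\cap L^2(0,T;V)$, $\varphi\in L^\infty(0,T;V)\cap L^2(0,T;W)$ and $\sigma\in L^2(0,T;V)$, such that $\eta=\alpha\mu+\varphi$ and $\sigma$ belong to $H^1(0,T;V^*)$ and

$$\partial_t\eta-\Delta\mu=p(\varphi)(\sigma-\mu),\qquad\partial_t\sigma-\Delta\sigma=g-p(\varphi)(\sigma-\mu)\quad\text{in }V^*,\tag{2.2}$$
$$\mu=-\Delta\varphi+F'(\varphi)\quad\text{a.e. in }Q,\tag{2.3}$$
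$$\eta(0)=\alpha\mu_0+\varphi_0,\qquad\sigma(0)=\sigma_0.\tag{2.4}$$

Set $f(r)=F'(r)+r/\alpha$. Equation (2.3) says that $\varphi(t)$ lies in the set of *equilibria*

$$Z(\eta)=\{\psi\in W:\ -\Delta\psi+f(\psi)=\eta/\alpha\}$$

for $\eta=\eta(t)$. If $\psi\in C(\overline\Omega)$ has values in $I$, let $\lambda_1(\psi)$ be the lowest eigenvalue of $-\Delta+f'(\psi)$, the second variation of (1.6). We call $\psi$ *stable* if $\lambda_1(\psi)\ge0$. The total energy and the nonviscous dissipation are

$$\mathcal E=E(\eta,\varphi)+\tfrac12\|\sigma\|^2,\qquad D=\|\nabla\mu\|^2+\|\nabla\sigma\|^2+\int_\Omega p(\varphi)|\sigma-\mu|^2.$$

We now define the field. Let $X_0,X_1,\dots$ be independent and uniformly distributed in $[-1,1]$. Given sequences with

$$0<\beta_n\le1/n,\qquad\beta_n\exp(-\beta_n^{-1/5})\le a_n\le\beta_n,$$

put $\tau_n=\beta_n^{3/4}$ and

$$h_n(t)=a_nX_j\quad\text{for }t\in I_{n,j}:=[j\tau_n,(j+1)\tau_n).\tag{2.5}$$

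Let $(\mu_n,\varphi_n,\sigma_n)$ solve (1.1)–(1.4) with $\beta=\beta_n$ and $h=h_n$. Its nonrandom initial data may depend on $n$, provided that they converge in $H\times V\times H$ to the data (2.1), with convergence of $\int_\Omega F(\varphi_n(0))$ to $\int_\Omega F(\varphi_0)$.

**Theorem 2.1.** *Assume (A1)–(A3) and (2.1). With probability one, every subsequence of $(\mu_n,\varphi_n,\sigma_n)$ has a further subsequence with the following properties.*

*i) It converges strongly in $L^2(0,T;V)^3$ to a solution $(\mu,\varphi,\sigma)$ of (2.2)–(2.4), and $\varphi\in L^\infty(0,T;W)$.*

*ii) There is an at most countable set $J\subset(0,T)$ such that $\varphi_n(t)\to\varphi(t)$ uniformly in $\overline\Omega$ for every $t\in(0,T)\setminus J$. The map $\varphi:(0,T)\setminus J\to W$ is continuous and has one-sided limits at every $t\in(0,T)$. These limits $\varphi(t\pm)$ are stable elements of $Z(\eta(t))$. For $t\ge\delta>0$, their values lie in a compact subset of $I$ depending on $\delta$.*

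*iii) For every $t\in J$,*

$$\lambda_1(\varphi(t-))=0,\qquad\jmath(t):=E(\eta(t),\varphi(t-))-E(\eta(t),\varphi(t+))>0.$$

*iv) The measures $\beta_n\|\partial_t\varphi_n\|^2dt$ converge weakly star in $(0,T)$ to $\sum_{t\in J}\jmath(t)\delta_t$. For $0<s<t<T$ outside $J$,*

$$\mathcal E(t)+\int_s^tD+\sum_{r\in J\cap(s,t)}\jmath(r)=\mathcal E(s)+\int_s^t(g,\sigma).\tag{2.6}$$

*In particular, the limit problem has a solution for every $\alpha>0$.*

For the next result, $\mathcal R_\theta$ is the rotation by the angle $\theta$ about the $x_3$-axis.

**Theorem 2.2.** *Let $F=F_{cl}$, let $p$ be given by (1.5), and let $\alpha>1$. There exist a ball $\Omega$ centered at the origin and $g\in C_c^\infty(\Omega)$ such that, for all small $\beta$, problem (1.1)–(1.4) with $h=0$ has a solution of the form*

$$(\mu_\beta,\varphi_\beta,\sigma_\beta)(x,t)=(M_\beta,\Phi_\beta,S_\beta)(\mathcal R_{\omega_\beta t}\,x).$$

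*As $\beta\searrow0$, the following holds for every $T>0$.*

*i) The initial data $(M_\beta,\Phi_\beta,S_\beta)$ converge in $H\times W\times H$.*

*ii) Both $\beta^{1/2}\omega_\beta$ and the time-independent quantity $\beta\|\partial_t\varphi_\beta\|^2$ have finite positive limits.*

*iii) The solutions converge weakly in $L^2(Q)^3$, no subsequence of $\varphi_\beta$ converges strongly, and the weak limit violates (2.3).*

For $F_{cl}$ and $\alpha\le1$, the function $f$ is strictly increasing, so $Z(\eta)$ has at most one element. Lemma 3.3 below then gives strong convergence with $h=0$. Thus the range of $\alpha$ in Theorem 2.2 cannot be enlarged.

The following example is modelled on the nonuniqueness example [7, Example 2.4]. It shows that analyticity cannot be replaced by smoothness in Theorem 2.1.

**Example 2.3.** Let $\Omega$ be arbitrary, $\alpha=1$ and $g=0$. Take $F\in C^\infty(\mathbb R)$ nonnegative, with $F'$ Lipschitz continuous and $F'(\pm\infty)=\pm\infty$, and take $p$ as in (A1), such that

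$$F'(r)=-r,\qquad p(r)=2-r\qquad\text{for }|r|\le1.$$

There are smooth initial data independent of $\beta$, and $T>0$, with this property: for any fields with $|h_\beta|\le\beta$, including $h_\beta=0$, no weak limit of the solutions satisfies (2.2).

We shall use some standard facts. The space $W$ is a Banach algebra, compactly embedded in $C(\overline\Omega)$, and

$$\|e^{t\Delta}v\|_\infty\le c(1+t^{-3/4})\|v\|,\tag{2.7}$$
$$\|v\|_W+\|F'(v)\|\le c\big(\|-\Delta v+F'(v)\|+\|v\|_V\big).\tag{2.8}$$

In (2.8), $v\in W$ and $F'(v)\in H$. The graph of $F'+L\,\mathrm{id}$ is maximal monotone in $H$, hence strongly-weakly closed [4]. The lowest eigenvalue of $-\Delta$ plus a continuous potential is simple, and it is the only one with an eigenfunction that is positive in $\overline\Omega$. Simple eigenvalues and their eigenfunctions depend analytically on analytic perturbations [13]. Finally, an analytic family of Fredholm operators on an interval that is invertible at one point is invertible outside a discrete set.

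The letter $c$ denotes positive constants that may change from line to line. They are independent of $\beta$ and of $h$, as long as $|h|\le\beta$.

## 3. Proof of Theorem 2.1

With $R=p(\varphi)(\sigma-\mu)$ and $\mu=(\eta-\varphi)/\alpha$, the system becomes

$$\partial_t\eta-\alpha^{-1}\Delta\eta=-\alpha^{-1}\Delta\varphi+R,\qquad\partial_t\sigma-\Delta\sigma=g-R,\tag{3.1}$$
$$\beta\partial_t\varphi-\Delta\varphi+f(\varphi)=\eta/\alpha+h.\tag{3.2}$$

**A priori estimates.** Testing (1.1), (1.2) and (1.3) by $\mu$, $\partial_t\varphi$ and $\sigma$ gives

$$\mathcal E(t)+\int_s^t\big(\beta\|\partial_t\varphi\|^2+D\big)=\mathcal E(s)+\int_s^t\Big((g,\sigma)+h\int_\Omega\partial_t\varphi\Big).\tag{3.3}$$

Let $|h|\le\beta$. The mean value of $\varphi$ is controlled through $\frac d{dt}\int_\Omega(\eta+\sigma)=\int_\Omega g$. Hence the Gronwall lemma and (2.8) yield

$$\|(\mu,\sigma)\|_{L^\infty(0,T;H)\cap L^2(0,T;V)}+\|\varphi\|_{L^\infty(0,T;V)}+\beta^{1/2}\|\partial_t\varphi\|_{L^2(Q)}\le c,\tag{3.4}$$
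$$\|\varphi(t)\|_W+\|F'(\varphi(t))\|\le c\big(1+\beta\|\partial_t\varphi(t)\|\big)\quad\text{for a.a. }t.\tag{3.5}$$

In particular, the term containing $h$ in (3.3) is $O(\beta^{1/2})$.

Next consider two solutions that agree at time $t_0$. Let $w$, $\zeta$, $\varsigma$ and $k$ be the differences of their components $\varphi$, $\eta$, $\sigma$ and of their fields. The difference of the terms $R$ is bounded in $V^*$ by $c(\|\zeta\|+\|\varsigma\|+\|w\|_V)$, because

$$\|w(\sigma-\mu)\|_{6/5}\le\|w\|_3\|\sigma-\mu\|.$$

Test the differences of (3.1) by $\zeta$ and $\varsigma$, and that of (3.2) by $w$. Since $f'\ge-L$, we get

$$\|\zeta(t)\|^2+\|\varsigma(t)\|^2\le c\int_{t_0}^t\|w\|_V^2,\tag{3.6}$$
$$\beta\|w(t)\|^2+\int_{t_0}^t\|w\|_V^2\le c\int_{t_0}^t\big(\|w\|^2+\|\zeta\|^2+|k|^2\big).\tag{3.7}$$

These estimates also give the well-posedness asserted in Section 2. For fixed $\beta$, solve the linear system (3.1) with $\varphi$ given, and then (3.2) with $\eta$ given. On short time intervals this is a contraction on a ball of $C([0,t];H)\cap L^2(0,t;V)$, and (3.3) makes the solution global.

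**Equilibria.** Let $\psi\in Z(\eta)$ with $\|\eta\|_\infty\le M$. Since $f\to\pm\infty$ at $r_\pm$, testing by truncations shows that $\psi$ takes its values in a compact subset of $I$ depending only on $M$. The equation then shows that, for such pairs $(\eta,\psi)$, convergence in $H\times H$ implies convergence of $\psi$ in $W$. In particular, $Z(\eta)$ is compact in $W$, and the topologies of $H$ and $W$ agree on it.

The continuation argument in the next lemma is familiar from analytic monotone dynamical systems (cf. [12]). Part b) plays the role of the Łojasiewicz condition in [1].

**Lemma 3.1.** *Let $\eta_*\in L^\infty(\Omega)$ and let $\psi_*\in Z(\eta_*)$ be stable.*

*a) The point $\psi_*$ is isolated in $Z(\eta_*)$.*

*b) As $(\eta,\psi)\to(\eta_*,\psi_*)$ in $H\times W$ with $\psi\in Z(\eta)$,*

$$E(\eta,\psi)-E(\eta_*,\psi_*)=\alpha^{-1}(\eta_*-\psi_*,\eta-\eta_*)+o(\|\eta-\eta_*\|).$$

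*Proof.* The map $N(\eta,v)=-\Delta v+f(v)-\eta/\alpha$ is analytic from a neighborhood of $(\eta_*,\psi_*)$ in $H\times W$ into $H$. Let $e>0$ be the normalized principal eigenfunction of $-\Delta+f'(\psi_*)$. This operator is invertible on $e^\perp$. By the implicit function theorem there are analytic maps $\Psi$ and $\gamma$, defined near $(\eta_*,0)$, with

$$\Psi(\eta,y)-\psi_*-ye\perp e,\qquad N(\eta,\Psi(\eta,y))=\gamma(\eta,y)\,e.$$

Moreover, $\Psi(\eta_*,0)=\psi_*$ and $\partial_y\Psi(\eta_*,0)=e$. The equilibria near $(\eta_*,\psi_*)$ are exactly the functions $\Psi(\eta,y)$ with $\gamma(\eta,y)=0$.

Suppose that $\psi_*$ is not isolated. Then $\gamma(\eta_*,\cdot)\equiv0$ by analyticity, so $y\mapsto\Psi(\eta_*,y)$ is a curve of equilibria. For small $y$, its tangent is positive and lies in the kernel of the linearized operator. All these equilibria are therefore stable and nonisolated, and their integral over $\Omega$ increases strictly with $y$. Thus the set of stable nonisolated elements of $Z(\eta_*)$ contains no maximizer of $\int_\Omega\psi$. This set is compact, so it is empty, which proves a).

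For b), put $G(\eta,y)=E(\eta,\Psi(\eta,y))$. Then $\partial_yG=\gamma$ and $D_\eta G(\eta_*,0)=(\eta_*-\psi_*)/\alpha$. If $\gamma(\eta,y)=0$, then $|\gamma(\eta_*,y)|\le c\|\eta-\eta_*\|$. Since $\gamma(\eta_*,\cdot)$ has a zero of finite order at $0$,

$$|G(\eta_*,y)-G(\eta_*,0)|\le c|y|\,|\gamma(\eta_*,y)|\le c|y|\,\|\eta-\eta_*\|.$$

As $y\to0$, it remains to add the first order expansion of $G(\eta,y)-G(\eta_*,y)$. ∎

**Escape from unstable states.** The next lemma is the only place where the randomness is used.

**Lemma 3.2.** *Let $\psi\in C(\overline\Omega)$ have values in $I$, with $\lambda_1(\psi)<0$. There is $\rho>0$ such that, almost surely, for all large $n$ no interval $I_{n,j}\subset[0,T]$ satisfies*

$$\|\varphi_n(t)-\psi\|_\infty\le\rho\quad\text{for all }t\in I_{n,j}.\tag{3.8}$$

*Proof.* We omit the index $n$ and fix $j$ and $X_0,\dots,X_{j-1}$. Suppose that (3.8) holds for two values of $X_j$, whose fields differ by $k>0$ on $I_j$. We show that $k$ is exponentially small.

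The two solutions agree at $t_0=j\tau$. For small $\tau$, (3.6) and (3.7) give

$$\|\zeta(t)\|\le c\,\tau^{1/2}\Big(k+\sup_{[t_0,t]}\|w\|\Big)\quad\text{on }I_j.$$

Set $A=-\Delta+f'(\psi)$, $v(s)=w(t_0+\beta s)/k$ and $M(s)=\sup_{[0,s]}\|v\|$. By (3.2) and (3.8), for $0\le s\le\beta^{-1/4}$,

$$v'+Av=1+r,\qquad v(0)=0,\qquad\|r(s)\|\le\varepsilon(1+M(s)).\tag{3.9}$$

Here $\varepsilon$ is as small as we wish if $\rho$ and $\beta$ are small.

Let $e>0$ be the normalized principal eigenfunction of $A$, and put $b=\int_\Omega e>0$ and $\kappa=-\lambda_1(\psi)$. Choose $0<\kappa_1<\kappa_2<\kappa$ such that $A\ge-\kappa_1$ on $e^\perp$. Define

$$\Lambda=1+\frac{2(|\Omega|^{1/2}+1)}b+\frac1{\kappa_2-\kappa_1},$$

and arrange that $\varepsilon':=\varepsilon(1+\Lambda)\le\min\{1,b/2,\kappa-\kappa_2\}$.

Let $z=(v,e)$. As long as $M\le\Lambda(1+|z|)$, we have $\|r\|\le\varepsilon'(1+|z|)$. The equation $z'=\kappa z+b+(r,e)$ with $z(0)=0$ then implies $z\ge0$ and $z'\ge\kappa_2z+b/2$. Hence $z$ is increasing, and

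$$z(s)\ge\frac b2\int_0^se^{\kappa_2u}\,du,\qquad z(u)\le e^{-\kappa_2(s-u)}z(s)\quad(u\le s).\tag{3.10}$$

Projecting (3.9) onto $e^\perp$ and using (3.10), we find

$$\|v(s)-z(s)e\|\le\int_0^se^{\kappa_1(s-u)}\big(|\Omega|^{1/2}+1+z(u)\big)\,du\le(\Lambda-1)z(s).$$

So $M\le\Lambda z$, which strictly improves the assumed bound. By continuity, (3.10) holds up to $s=\beta^{-1/4}$. Since $kz\le2\rho|\Omega|^{1/2}$, we conclude that $k\le c\exp(-\kappa_2\beta^{-1/4})$.

The values of $X_j$ for which (3.8) holds therefore form a set of diameter at most $c\,a_n^{-1}\exp(-\kappa_2\beta_n^{-1/4})$. By independence, the probability that (3.8) holds for some $j$ is at most

$$c\,T\beta_n^{-7/4}\exp\big(\beta_n^{-1/5}-\kappa_2\beta_n^{-1/4}\big)\le c\beta_n^2.$$

The Borel–Cantelli lemma finishes the proof. ∎

Since $C(\overline\Omega)$ is separable, countably many of the open balls provided by Lemma 3.2 cover all unstable functions. We fix, once and for all, an outcome for which the conclusion of the lemma holds for each of these balls.

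**Choice of a subsequence.** The right-hand sides of (3.1) are bounded in $L^2(Q)$. Thus $\eta_n$ and $\sigma_n$ differ from the free heat evolutions of their initial data by bounded sequences in $H^1(0,T;H)\cap L^2(0,T;W)$. From any subsequence we can extract another one along which

$$\eta_n\to\eta,\quad\sigma_n\to\sigma\quad\text{in }C([0,T];H)\cap L^2(0,T;V),\tag{3.11}$$
$$m_n:=\beta_n\|\partial_t\varphi_n\|^2dt\ \rightharpoonup^*\ m\quad\text{as measures on }[0,T].$$

We may also assume that $\varphi_n(q)$ converges in $H$ for every rational $q\in(0,T)$. Note that $\eta,\sigma\in H^1(\delta,T;H)$ for each $\delta>0$. Let $J$ be the set of atoms of $m$ in $(0,T)$.

By (3.4) and (3.5), every weak limit of $\varphi_n$ belongs to $L^\infty(0,T;W)$. Hence $\partial_t\eta-\alpha^{-1}\Delta\eta\in L^\infty(0,T;H)$, and (2.7) gives

$$\|\eta(t)\|_\infty\le c(1+t^{-3/4})\quad\text{for every }t>0.\tag{3.12}$$

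The next two lemmas apply along any further subsequence.

**Lemma 3.3.** *If $s_n\to t\in(0,T)$ and $m_n([s_n-\beta_n,s_n])\to0$, then a subsequence of $\varphi_n(s_n)$ converges uniformly to an element of $Z(\eta(t))$.*

*Proof.* Put $\varepsilon_n=m_n([s_n-\beta_n,s_n])$. On this interval the oscillation of $\varphi_n$ in $H$ is at most $\varepsilon_n^{1/2}$. The interval also contains a time $s_n'$ at which (3.2) and (3.5) hold and $\|\beta_n\partial_t\varphi_n(s_n')\|^2\le\varepsilon_n$. A subsequence of $\varphi_n(s_n')$ converges weakly in $W$ to some $\psi$. By (3.11) and maximal monotonicity, $\psi\in Z(\eta(t))$.

For $w=\varphi_n-\psi$, Kato's inequality gives

$$\beta_n\partial_t|w|-\Delta|w|\le L|w|+\alpha^{-1}|\eta_n-\eta(t)|+\beta_n.$$

Apply the Duhamel formula on $[s_n-\beta_n,s_n]$. Since the kernel in (2.7) is integrable,

$$\|w(s_n)\|_\infty\le c\Big(\|w(s_n-\beta_n)\|+\sup_{[s_n-\beta_n,s_n]}\|\eta_n-\eta(t)\|+\beta_n\Big)\to0.\qquad∎$$

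**Lemma 3.4.** *Let $l_n,r_n\to t\in(0,T)$, with $r_n-l_n\ge\beta_n^{1/4}$ and $m_n([l_n-\beta_n,r_n])\to0$. Then there is a stable $\psi\in Z(\eta(t))$ such that, along a subsequence,*

$$\sup_{s\in[l_n,r_n]}\|\varphi_n(s)-\psi\|_\infty\to0.$$

*Proof.* Lemma 3.3 applies to every choice of $s_n\in[l_n,r_n]$. For large $n$, this interval contains at least $\frac12\beta_n^{-1/2}$ of the intervals $I_{n,j}$. One of them, say $I_n'$, satisfies $m_n(I_n')\le\beta_n^{1/2}$. The squared oscillation of $\varphi_n$ in $H$ over $I_n'$ is then at most

$$\tau_n\beta_n^{-1}m_n(I_n')\le\beta_n^{1/4}.$$

By Lemma 3.3, along a subsequence, $\sup_{I_n'}\|\varphi_n-\psi\|_\infty\to0$ for some $\psi\in Z(\eta(t))$. Our choice of the outcome excludes $\lambda_1(\psi)<0$. So $\psi$ is stable, and it is isolated by Lemma 3.1 and (3.12).

Suppose that $\sup_{[l_n,r_n]}\|\varphi_n-\psi\|$ does not tend to zero. By continuity in time, for every small $\rho>0$ there are $s_n\in[l_n,r_n]$ with $\|\varphi_n(s_n)-\psi\|=\rho$ along a subsequence. Lemma 3.3 then gives an equilibrium at distance $\rho$ from $\psi$, a contradiction. A last application of Lemma 3.3 turns the convergence in $H$ into uniform convergence. ∎

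**Proof of i) and ii).** Let $t\in(0,T)\setminus J$. For any $\delta_n\to0$ we have $m_n([t-2\delta_n,t+\delta_n])\to0$. Let $\psi$ be the limit in $H$ of a subsequence of $\varphi_n(t)$; such limits exist by (3.4). By Lemma 3.4, $\psi$ is a stable element of $Z(\eta(t))$. Moreover, along that subsequence,

$$\lim_{\delta\searrow0}\ \limsup_n\ \sup_{|s-t|\le\delta}\|\varphi_n(s)-\psi\|_\infty=0,\tag{3.13}$$

since otherwise a diagonal choice of $\delta_n\ge\beta_n^{1/4}$ would contradict the same lemma. It follows that

$$\psi=\lim_{q\to t,\ q\in\mathbb Q}\ \lim_n\varphi_n(q).$$

Thus $\psi=:\varphi(t)$ does not depend on the subsequence, and (3.13) holds for the whole sequence. Consequently $\varphi$ is continuous on $(0,T)\setminus J$ with values in $C(\overline\Omega)$, and hence in $W$.

By dominated convergence and the bound in $L^2(0,T;W)$, we have $\varphi_n\to\varphi$ in $L^2(0,T;V)$. By (3.11), also $\mu_n\to\mu=(\eta-\varphi)/\alpha$ in this space. We can now pass to the limit in (1.1) and (1.3), while (2.3) is the inclusion $\varphi(t)\in Z(\eta(t))$. This proves i).

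Now let $t\in(0,T)$ be arbitrary, and let $s_k<s_k'$ tend to $t$ from the same side, outside $J$. Enclose $[s_k,s_k']$ in the interior of compact intervals that shrink to $t$ and do not contain $t$. Their $m$-measure tends to zero. For $n_k$ increasing fast enough, Lemma 3.4 applies to $\varphi_{n_k}$ on $[s_k,s_k']$, and $\varphi_{n_k}$ is uniformly within $1/k$ of $\varphi$ at both endpoints. Hence $\|\varphi(s_k)-\varphi(s_k')\|_\infty\to0$ along a subsequence.

This proves the Cauchy criterion for the one-sided limits. They are stable equilibria, because both properties are closed. The last assertion of ii) follows from (3.12).

**Proof of iv).** By the convergences just proved, $D_n\to D$ in $L^1(0,T)$. Along a further subsequence, $\mathcal E_n(t)\to\mathcal E(t)$ for almost every $t$. Passing to the limit in (3.3), we obtain

$$\mathcal E(t)+m([0,t])+\int_0^t\big(D-(g,\sigma)\big)=\lim_n\mathcal E_n(0)\tag{3.14}$$

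for almost every $t$, and by continuity for all $t\in(0,T)\setminus J$. Comparing with (3.3), we see that $\mathcal E_n(t)\to\mathcal E(t)$ at all these times. Also, $m(\{t\})=\jmath(t)$ for $t\in J$, so $\jmath(t)>0$.

It remains to show that $m((0,T)\setminus J)=0$. For $t\notin J$ and $s\to t$ outside $J$, Lemma 3.1 b) gives

$$\mathcal E(s)-\mathcal E(t)=(\mu(t),\eta(s)-\eta(t))+\tfrac12\|\sigma(s)\|^2-\tfrac12\|\sigma(t)\|^2+o(\|\eta(s)-\eta(t)\|).\tag{3.15}$$

By (2.2), $(\mu,\partial_t\eta)+(\sigma,\partial_t\sigma)=(g,\sigma)-D$ almost everywhere. Hence (3.14) and (3.15) show that the absolutely continuous part of $m$ vanishes.

They also show that, at *every* $t\notin J$, the measure $m$ has finite upper density with respect to

$$(1+\|\partial_t\eta\|+\|\partial_t\sigma\|+D)\,dt,$$

which is locally finite in $(0,T)$. By the differentiation theorem for Radon measures, the singular part of $m$ is concentrated where this density is infinite, hence on $J$. Now (2.6) follows from (3.14).

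**Proof of iii).** Let $t\in J$ and $\psi=\varphi(t-)$, and suppose that $\lambda_1(\psi)>0$. We use Taylor's formula where $|w|$ is small, and $F''\ge-L$ elsewhere. For $w\in V$ this gives

$$E(\eta(t),\psi+w)-E(\eta(t),\psi)\ge\frac12\int_\Omega\big(|\nabla w|^2+f'(\psi)w^2\big)-c\|w\|_3^3.$$

The quadratic form is coercive on $V$, and $\|w\|_3^3\le c\|w\|\,\|w\|_V^2$. So the right-hand side is positive when $\|w\|=\rho$ is small. Since $\jmath(t)>0$, we may also take $\rho<\|\varphi(t+)-\psi\|$.

Choose $l_k\nearrow t$ and $r_k\searrow t$ outside $J$. For $n_k$ large, there is $s_k\in(l_k,r_k)$ with $\|\varphi_{n_k}(s_k)-\psi\|=\rho$. By (3.3),

$$\mathcal E_{n_k}(s_k)\le\mathcal E_{n_k}(l_k)+o(1)=E(\eta(t),\psi)+\tfrac12\|\sigma(t)\|^2+o(1).$$

A weak limit $v$ of $\varphi_{n_k}(s_k)$ in $V$ therefore satisfies $\|v-\psi\|=\rho$ and $E(\eta(t),v)\le E(\eta(t),\psi)$. This contradiction shows that $\lambda_1(\psi)=0$ and completes the proof of Theorem 2.1. ∎

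## 4. Proofs of Theorem 2.2 and Example 2.3

We first build an axisymmetric steady state at which the nutrient uptake opposes a neutral mode. Rotating waves are then obtained from it by the rescaling used for Hopf bifurcation [9], arranged so that their amplitude is independent of $\beta$.

Let $\partial=x_1\partial_{x_2}-x_2\partial_{x_1}$. Write $\overline v$ for the average of $v\circ\mathcal R_\theta$ over $\theta$, and $\widetilde v=v-\overline v$. The corresponding subspaces are denoted by $\overline H$, $\widetilde H$, $\overline W$, and so on. The operator $\partial$ is skew-symmetric, commutes with $\Delta$, and maps $W$ into $V$.

**The axisymmetric state.** Choose the radius of $\Omega$ so that the first positive Neumann eigenvalue $\lambda$ satisfies $\lambda<1-1/\alpha$, and so that $\lambda+1/\alpha$ is not a Neumann eigenvalue. All large radii outside a countable set will do. Define $r_0\in(0,1)$ by

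$$3r_0^2=1-1/\alpha-\lambda,\qquad\text{that is,}\qquad f'(r_0)=-\lambda.$$

The kernel of $-\Delta+f'(r_0)$ in $\widetilde H$ is spanned by $e_0=j(|x|)x_1$ and $\partial e_0$, where $j>0$ away from the origin.

On functions proportional to the cosine of the angular variable, this zero eigenvalue is simple, and its derivative with respect to $r_0$ is $6r_0\neq0$. Therefore, for each axisymmetric $w$ that is small in $C(\overline\Omega)$, there is a number $r(w)$ near $r_0$ such that

$$\mathcal L=-\Delta+f'(u_*),\qquad u_*=r(w)+w,$$

has kernel $\operatorname{span}\{e,\partial e\}$ in $\widetilde H$. Both $r(w)$ and the normalized function $e=e(w)\in\widetilde W$ depend analytically on $w$, and $e(0)$ is a multiple of $e_0$.

We take $w=s\,k^{-3/2}\xi\cos(kx_3)$, where $s\in[0,1]$, $k$ is large, and $\xi\in C_c^\infty(\Omega)$ is nonzero, axisymmetric and supported away from the axis. Then $0<u_*<1$. Define

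$$\nu_*=-\Delta u_*+F'(u_*),\qquad d_*=-\frac{\Delta\nu_*}{p(u_*)},\qquad\chi=2\nu_*+d_*,\qquad g=-\Delta\chi.$$

Since $\chi$ is constant outside the support of $\xi$, we have $g\in C_c^\infty(\Omega)$. The triplet $(\nu_*,u_*,\chi-\nu_*)$ is a steady solution of (1.1)–(1.3) with $h=0$.

We claim that $k$ and $s$ can be chosen so that two conditions hold. The first is

$$(n_*,e)<0,\qquad n_*:=\alpha^{-1}\big(-\Delta e+p(u_*)e\big)+p'(u_*)d_*e.\tag{4.1}$$

The second is the invertibility of $\mathcal T_s:\overline W\times\overline W\times\mathbb R\to\overline H\times\overline H\times\mathbb R$, where

$$\mathcal T_s(u,\nu,\gamma)=\Big(-\Delta\nu+p(u_*)(2\nu-\gamma)-p'(u_*)d_*u,\ \ -\Delta u+F''(u_*)u-\nu,\ \ 6\int_\Omega u_*e^2u\Big).\tag{4.2}$$

For (4.1), take $s=1$ and let $k\to\infty$. Then $u_*\to r_0$ in $C^1(\overline\Omega)$ and $e\to e(0)$ in $W$, whereas $\|\Delta u_*\|\to\infty$. The function $\ell=p'/p$ satisfies $\ell'\le-2$ in $(-1,1)$. Up to terms that stay bounded in $H$, we have $-\nu_*=\Delta u_*$ and $\Delta(\ell(u_*)e^2)=\ell'(u_*)e^2\Delta u_*$. Hence

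$$\int_\Omega p'(u_*)d_*e^2=-\int_\Omega\nu_*\Delta\big(\ell(u_*)e^2\big)\le-2\int_\Omega\overline{e^2}\,|\Delta u_*|^2+c\big(1+\|\Delta u_*\|\big).$$

The right-hand side tends to $-\infty$, because $\overline{e^2}$ is bounded away from zero on the support of $\xi$. The other terms of $(n_*,e)$ are bounded. We can thus fix $k$ so that (4.1) holds for all $s$ near $1$.

The operators $\mathcal T_s$ are Fredholm of index zero and analytic in $s$. For $s=0$ we have $u_*=r_0$ and $d_*=0$. If $\mathcal T_0(u,\nu,\gamma)=0$, the first component gives $\nu=\gamma/2$. The second gives that $u$ is constant, by the choice of the radius. The third gives $u=0$, and then $\nu=\gamma=0$. So $\mathcal T_s$ is invertible outside a discrete set, and we fix $s$ near $1$ for which both conditions hold.

**The equations of a rotating wave.** Put $\beta=\varepsilon^2$ and $\omega_\beta=\omega/\varepsilon$. With $R=p(\Phi)(S-M)$, the profiles must solve

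$$\frac\omega\varepsilon\partial(\alpha M+\Phi)-\Delta M=R,\quad\varepsilon\omega\,\partial\Phi-\Delta\Phi+F'(\Phi)=M,\quad\frac\omega\varepsilon\partial S-\Delta S=g-R.\tag{4.3}$$

Given a small amplitude $A$, we look for

$$\Phi=u+Av,\qquad M=\nu+\frac A\alpha(a-v),\qquad S=\chi+\gamma-\nu+Ab,\qquad v=e+z.$$

The unknowns are $u,\nu\in\overline W$, $\gamma\in\mathbb R$, $z\in\widetilde W\cap\{e,\partial e\}^\perp$, $a,b\in\widetilde H$ and $\omega>0$.

The functions $R$ and $F'(\Phi)$ are axisymmetric when $A=0$. Therefore

$$\mathsf R=A^{-1}\widetilde R,\qquad\mathsf F=A^{-1}\widetilde{F'(\Phi)},\qquad n=\mathsf R-\alpha^{-1}\Delta v$$

extend to $A=0$ as smooth $\widetilde H$-valued functions of $A$ and the unknowns, for $u$ near $u_*$.

For $\varepsilon\ge0$ and $d>0$, define $K_d=(\omega\partial-\varepsilon d\Delta)^{-1}$ on $\widetilde H$. On joint eigenfunctions of $\partial$ and $-\Delta$, with eigenvalues $il$ and $\Lambda$, it acts by the multiplier

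$$(i\omega l+\varepsilon d\Lambda)^{-1},\qquad l\in\mathbb Z\setminus\{0\}.$$

For $\omega$ in a compact subset of $(0,\infty)$, this multiplier and its $\omega$-derivatives are bounded. The multiplier and its first $\omega$-derivative differ from their values at $\varepsilon=0$ by at most $c\min\{1,\varepsilon\Lambda\}\le c(\varepsilon\Lambda)^{1/2}$. Consequently, the operators

$$\varepsilon K_d:\widetilde H\to\widetilde H,\qquad K_d^*:\widetilde V\to\widetilde H$$

and their $\omega$-derivatives are norm continuous in $(\varepsilon,\omega)$ up to $\varepsilon=0$. For $\varepsilon>0$, $K_d$ maps $\widetilde H$ into $\widetilde W$.

Separating averages and remainders, we see that, for $A,\varepsilon>0$, system (4.3) follows from

$$a=\varepsilon K_{1/\alpha}n,\qquad b=-\varepsilon K_1\mathsf R,\tag{4.4}$$
$$-\Delta\nu=\overline R,\qquad-\Delta u+\overline{F'(\Phi)}=\nu,\tag{4.5}$$
$$Y:=\varepsilon\omega\,\partial v-\Delta v+\mathsf F+\alpha^{-1}(v-a)=0.\tag{4.6}$$

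Indeed, the average of the third equation of (4.3) follows from (4.5) and $g=-\Delta\chi$.

The component of (4.6) along $\partial e$ degenerates as $\varepsilon\to0$, so we replace it. By rotation invariance, $\partial v$ is orthogonal to $v$, $\Delta v$ and $\mathsf F$. Using (4.4), we get

$$(Y,\partial v)=\frac\varepsilon\alpha\Big(\alpha\omega\|\partial v\|^2-(n,K_{1/\alpha}^*\partial v)\Big).$$

For small $z$ we have $(\partial e,\partial v)\ne0$. Hence (4.6) follows from the two conditions

$$Y\in\operatorname{span}\{\partial e\},\qquad\alpha\omega\|\partial v\|^2=(n,K_{1/\alpha}^*\partial v).\tag{4.7}$$

**Solution of the equations.** The system (4.4), (4.5), (4.7) is of class $C^1$ in the unknowns. Together with this derivative, it depends continuously on $(A,\varepsilon)$ for $\varepsilon\ge0$.

At $A=\varepsilon=0$, we have $K_d=(\omega\partial)^{-1}$, and the last equation reads $\alpha\omega\|\partial v\|^2=-(n,v)/\omega$. Thus, by (4.1), the system is solved by

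$$u=u_*,\quad\nu=\nu_*,\quad\gamma=0,\quad z=a=b=0,\quad\omega=\Big(\frac{-(n_*,e)}{\alpha\|\partial e\|^2}\Big)^{1/2}>0.$$

At this point the derivative is block triangular, with the following diagonal blocks:

1. For $(a,b)$, equations (4.4) give the identity.
2. For $(u,\nu,\gamma)$, equations (4.5) and $(Y,e)=0$ give $\mathcal T_s$. The unknown $z$ does not enter, since $\mathcal Le=0$.
3. For $z$, the projection of $Y$ onto $\{e,\partial e\}^\perp$ gives the restriction of $\mathcal L$ to the complement of its kernel in $\widetilde H$.
4. For $\omega$, the last equation gives the number $2\alpha\|\partial e\|^2$.

All four blocks are invertible. The implicit function theorem provides a solution for all small $A$ and $\varepsilon\ge0$, depending continuously on $(A,\varepsilon)$. For $\varepsilon>0$, (4.4) shows that $a,b\in W$, so the profiles solve (4.3) with the Neumann conditions.

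**Conclusion of the proof of Theorem 2.2.** Fix a small $A>0$, and now let $u,\nu,v,\omega$ denote the values at $\varepsilon=0$. Continuity in $\varepsilon$ gives i), as well as

$$\beta^{1/2}\omega_\beta\to\omega,\qquad\beta\|\partial_t\varphi_\beta\|^2\to\omega^2A^2\|\partial v\|^2>0.$$

Since $\omega_\beta\to\infty$, the solutions converge weakly in $L^2(Q)$ to the rotational averages of the limiting profiles. In particular, $\varphi_\beta\rightharpoonup u$ and $\mu_\beta\rightharpoonup\nu$, while $\|\varphi_\beta(t)-u\|\to A\|v\|>0$ uniformly in $t$. Finally, (4.5) yields

$$\int_\Omega\big(\nu+\Delta u-F'(u)\big)=A^2\int_\Omega\big(3uv^2+Av^3\big).$$

As $A\to0$, the last integral tends to $3\int_\Omega u_*e^2>0$. Hence (2.3) fails when $A$ is small. ∎

**Proof of the claim in Example 2.3.** Denote mean values over $\Omega$ by $\langle\cdot\rangle$. Let $\psi_0$ be a Neumann eigenfunction with eigenvalue $\lambda>0$ and $\|\psi_0\|_\infty=1/4$. Choose the data so that

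$$\varphi_0=\tfrac14+\psi_0,\qquad\eta(0)=\lambda\psi_0,\qquad\sigma_0=4+k\psi_0,\qquad(k-\lambda+1)\langle\psi_0^2\rangle=8.$$

Let $T\le1$. Estimates (3.4) and (3.5) do not use analyticity. Since the data lie in $V$, (3.1) bounds $\eta$ and $\sigma$ in $H^1(0,T;H)\cap L^\infty(0,T;V)$. Also, $\varphi$ is continuous on $\overline Q$, because $F'$ is Lipschitz continuous. Set

$$u=\langle\varphi\rangle,\qquad y=\langle\eta\rangle,\qquad\psi=\varphi-u,\qquad z=8-\langle\psi(\sigma-\eta+\psi)\rangle.$$

We work on the maximal time interval on which $|u|\le1/2$ and $|\varphi|\le1$. There $\beta\partial_t\psi-\Delta\psi=\eta-y$ and $\partial_t\psi(0)=0$. Differentiation in time bounds $\partial_t\psi$ in $L^2(Q)$. Estimate (2.7) and the exponential decay of the semigroup on functions of zero mean give $\|\psi-\psi_0\|_\infty\le cT^{1/2}$. In particular, $z(0)=0$ and $z'$ is bounded in $L^2$.

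Since $\langle\sigma\rangle=4-y$, the mean values solve

$$\beta u'=y+h,\qquad y'=z-2u-u^2-2(2-u)y.\tag{4.8}$$

The function $\mathcal H=y^2/(2\beta)+u^2+u^3/3-zu$ therefore satisfies

$$\mathcal H(0)=\frac{13}{192},\qquad\mathcal H'=-\frac{2(2-u)y^2}\beta+O(1+|z'|).$$

So $\mathcal H\le\mathcal H(0)+cT^{1/2}$. For small $T$ this gives $|u|\le1/3$ and $y^2\le c\beta$, and the maximal interval is all of $[0,T]$. The same identity then gives $\mathcal H\ge\mathcal H(0)-cT^{1/2}\ge1/20$, after reducing $T$ if necessary.

Suppose that $u_\beta\to u$ strongly in $L^2(0,T)$ along a subsequence. We may assume that $z_\beta\to z$ uniformly. Since $y_\beta\to0$ uniformly, (4.8) gives $z=2u+u^2$. Integrating

$$(u_\beta y_\beta)'=y_\beta(y_\beta+h_\beta)/\beta+u_\beta y_\beta'$$

over $(0,T)$, we find $\int_0^Ty_\beta^2/\beta\to0$. Hence $\mathcal H_\beta\to-u^2-\frac23u^3\le0$ in $L^1(0,T)$, contradicting $\mathcal H_\beta\ge1/20$.

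Thus any weak limit of $u_\beta^2$ exceeds the square of the weak limit of $u_\beta$ on a set of positive measure. Now

$$R_\beta=(2-u_\beta-\psi_\beta)(\sigma_\beta-\eta_\beta+u_\beta+\psi_\beta)$$

equals $-u_\beta^2$ plus an affine function of $u_\beta$ whose coefficients converge strongly along a subsequence. Its weak limit therefore differs from $p(\varphi)(\sigma-\mu)$, and (2.2) fails. ∎
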